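\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sD}{\mathsf{D}}

\begin{document}
\title[The transport map between two sample covariance matrices]{The optimal transport map between two sample covariance matrices: Limiting spectrum in the proportional regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The optimal transport map between centred Gaussian measures with covariances $A$ and $B$ is the positive solution $T$ of $TAT=B$. We determine its limiting spectral distribution when $A$ and $B$ are independent sample covariance matrices of isotropic data, and both sample sizes are proportional to the dimension. For arbitrary ratios greater than one, and any entry distribution with a finite fourth moment, the Stieltjes transform is given by two explicit contour integrals. For equal sample sizes we obtain the density, its edges and its mean in closed form. For square Gaussian samples the limit persists and its density has a cubic tail. The same density describes the squeezing of the ground state in the model of disordered bosons of Lueck, Sommers and Zirnbauer.
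\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Main Results}

The comparison of two sample covariance matrices is a classical subject of random matrix theory. Their sum, product and ratio have known limiting spectra, and so does their harmonic mean, see \cite{BS,NS,LLL}. Optimal transport has brought a further combination into common use. For positive definite $A$ and $B$, the optimal map for the quadratic cost between centred Gaussian measures with these covariances is the unique positive solution of $TAT=B$,
\begin{equation}\label{Tdef}
T=T(A,B)=A^{-1/2}\big(A^{1/2}BA^{1/2}\big)^{1/2}A^{-1/2}=A^{-1}\#B ,
\end{equation}
where $\#$ is the matrix geometric mean \cite{Bh,BJL}. Inserting sample covariances gives the standard estimator of a linear Monge map \cite{FLF,BMW}. For two density matrices, the eigenbasis of \eqref{Tdef} is the measurement of Fuchs and Caves that attains the fidelity \cite{FC}.

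What does the spectrum of $T$ look like when the dimension $N$ is comparable to the sample size $n$? Flamary, Lounici and Ferrari \cite{FLF} proved error bounds which, for isotropic data, give a relative error of order $\sqrt{N/n}$ up to an unspecified constant. In the proportional regime these bounds do not identify a limit. Exact asymptotics are available for the transport \emph{cost}, which involves only traces and the eigenvalues of $AB$ \cite{TC}, see also \cite{YZ} for unbalanced transport. The map itself is not a rational function of $A$ and $B$, and its spectrum is not determined by that of $AB$. Lodhia, Levin and Levina \cite{LLL} pointed to geometric means as lying beyond the known results of free probability. To our knowledge the limiting spectrum of \eqref{Tdef} has not been determined before, even for identity population covariances. We solve this case here.

Let us define the ensemble. Let $X_1$ and $X_2$ be independent matrices of sizes $N\times n_1$ and $N\times n_2$. Each is a corner of an infinite array of independent, identically distributed, real or complex variables with mean zero, variance one and finite fourth moment. We set
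\begin{equation}\label{ens}
A=\frac1N X_1X_1^*,\qquad B=\frac1N X_2X_2^*,\qquad \frac{n_1}{N}\to\alpha,\qquad \frac{n_2}{N}\to\beta .
\end{equation}
The usual normalisation by $n_1$ and $n_2$ multiplies $T$ by $\sqrt{n_1/n_2}$. Our starting point is to trade the pair $(A,B)$ for $(M,T)$, where
\begin{equation}\label{Mdef}
M=T^{1/2}AT^{1/2},\qquad A=T^{-1/2}MT^{-1/2},\qquad B=T^{1/2}MT^{1/2}.
\end{equation}
Because $M^2=T^{1/2}(AB)T^{-1/2}$, the eigenvalues $\mu_1,\dots,\mu_N$ of $M$ are the square roots of those of $AB$.

\begin{thm}\label{ThmJPD}
For standard complex Gaussian entries and $n_1,n_2\ge N$, the joint probability density of $M$ and $T$, on pairs of positive definite matrices, is proportional to
\begin{equation}\label{jpd}
\det[M]^{n_1+n_2-2N}\det[T]^{n_2-n_1-N}\prod_{i,j=1}^N(\mu_i+\mu_j)\;\exp\big[-N\Tr M(T+T^{-1})\big].
\end{equation}
\end{thm}

Given $M$, the matrix $T$ thus has a generalised inverse Gaussian law, cf.\ \cite{LW}. The useful feature of \eqref{jpd} is that it is a two-matrix model in which the limiting spectrum of one matrix is already known. Indeed, for $\alpha,\beta>1$ the spectral distribution of $M$ tends to a measure $\rho$ with compact support in $(0,\infty)$. Its image under $\mu\mapsto\mu^2$ is the free multiplicative convolution of two Marchenko--Pastur laws. Their $S$-transforms are $1/(w+\alpha)$ and $1/(w+\beta)$ \cite{NS}. Hence $\rho$ is characterised by a cubic equation,
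\begin{equation}\label{cubic}
x^2w=(w+1)(w+\alpha)(w+\beta),\qquad w(x)=\int\frac{\mu^2\rho(d\mu)}{x^2-\mu^2},
\end{equation}
where $w$ is the solution that vanishes at infinity. Let $I$ be the convex hull of the support of $\rho$, and define
\begin{equation}\label{Ydef}
G(x)=\int\frac{\rho(d\mu)}{x-\mu},\quad F(x)=\int\frac{\rho(d\mu)}{x+\mu},\quad Y(x)=\frac{\alpha+\beta-2}{x}+G(x)+2F(x).
\end{equation}
Fix a simple closed contour $\gamma$ in $\Re x>0$ that encircles $I$ counter-clockwise. For $|y|>\max_\gamma|Y|$ put
\begin{equation}\label{Lambda}
\Lambda_j(y)=-\oint_\gamma\frac{dx}{2\pi i}\,x^{-j}\log\Big(1-\frac{Y(x)}{y}\Big),\qquad j=0,1 .
\end{equation}
Our main result reads as follows.

\begin{thm}[Limiting spectrum]\label{ThmMain}
Let $\alpha,\beta>1$. Almost surely, the spectral distribution of $T$ converges weakly to a probability measure $\nu_{\alpha,\beta}$ with compact support in $(0,\infty)$. This measure is determined by
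\begin{equation}\label{main}
\int\frac{z+t}{z-t}\,\nu_{\alpha,\beta}(dt)=\Big(z-\frac1z\Big)\Lambda_0(y)+(\beta-\alpha)\big(e^{\Lambda_1(y)}-1\big),\qquad y=z+\frac1z,
\end{equation}
for all sufficiently large $|z|$. For real or complex Gaussian entries, the spectrum of $T$ also converges almost surely to the support of $\nu_{\alpha,\beta}$ in Hausdorff distance.
\end{thm}

All moments follow by expanding \eqref{main}. We record the simplest consequences.

\begin{cor}\label{CorMom}
For $\alpha,\beta>1$ and $k=0,1,2,\dots$ we have
\begin{align}
\int\big(t+t^{-1}\big)^k\,\nu_{\alpha,\beta}(dt)&=\frac1{k+1}\oint_\gamma\frac{dx}{2\pi i}\,Y(x)^{k+1},\label{mom}\\
\int t\,\nu_{\alpha,\beta}(dt)&=(\beta-1)\int\frac{\rho(d\mu)}{\mu}+\iint\frac{\rho(d\mu)\rho(d\mu')}{\mu+\mu'} .\label{mean}
\end{align}
\end{cor}

For equal sample sizes the answer becomes elementary.

\begin{thm}[Equal sample sizes]\label{ThmEqual}
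Let $\alpha=\beta=1/c$ with $0<c<1$. The measure $\nu_{\alpha,\alpha}$ has support $[t_-,t_+]$, where
\begin{equation}\label{edges}
t_\pm=\big(\sqrt{\lambda}\pm\sqrt{\lambda-1}\big)^2,\qquad \lambda=(1-c)^{-1/2}.
\end{equation}
On this interval it has the density
\begin{equation}\label{density}
f_c(t)=\frac{|1-t^{-2}|}{2\pi c\,(1+q)}\sqrt{\frac cq-(1-c)}\,,
\end{equation}
extended continuously to $t=1$, where $q=q(t)$ is the non-negative root of
\begin{equation}\label{qeq}
(1-c)q^2+(4-c)q=\frac{(t-1)^2(t^2+6t+1)}{4t^2}.
\end{equation}
Its mean is $2/(1+\sqrt{1-c})$.
\end{thm}

Here the true transport map is the identity. For Gaussian data the error of the estimator in operator norm therefore tends to $t_+-1$. This quantity is asymptotic to $\sqrt{2c}$ as $c\to0$, and to $4(1-c)^{-1/2}$ as $c\to1$. Although the norm diverges at $c=1$, the spectral distribution still has a limit there.

\begin{thm}[Square samples]\label{ThmSquare}
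Let the entries be real or complex Gaussian, with $n_1,n_2\ge N$ and $\alpha=\beta=1$. The spectral distribution of $T$ converges weakly, in probability, to the law with density
\begin{equation}\label{square}
f_1(t)=\frac{12\sqrt3}{\pi}\,\frac{t(1+t)}{(1+t^2)(1+4t+t^2)\sqrt{1+6t+t^2}},\qquad t>0 .
\end{equation}
\end{thm}

In particular, \eqref{square} is the limiting spectrum of the Fuchs--Caves operator of two independent density matrices from the Hilbert--Schmidt ensemble.

Our last result concerns disordered bosons. Lueck, Sommers and Zirnbauer \cite{LSZ} considered $N$ modes with a quadratic Hamiltonian whose real $2N\times2N$ matrix $H$ is of Wishart type. They computed the correlations of the eigenfrequencies, by reducing the integral over the symplectic eigenvectors to a Gaussian one. The ground state of such a Hamiltonian is a squeezed vacuum. Its covariance matrix $\frac12\Gamma$ has eigenvalues $\frac12e^{\pm2r_j}$, where $r_1,\dots,r_N\ge0$ are the squeezing parameters. Their limiting distribution is again given by \eqref{density}.

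\begin{cor}\label{CorBos}
Let $H=XX^T/(2N)$, where $X$ is a real $2N\times n$ matrix with entries as in \eqref{ens}, and $2N/n\to c\in(0,1)$. Almost surely, the spectral distribution of $\Gamma$ converges to the law with density $f_c$, and the mean number of quanta per mode satisfies
\[
\lim_{N\to\infty}\frac1N\sum_{j=1}^N\sinh^2r_j=\frac12\,\frac{1-\sqrt{1-c}}{1+\sqrt{1-c}} .
\]
\end{cor}

Let us state the scope of these results. For Gaussian samples with population covariances $\Sigma^{-1}$ and $\Sigma$, the transport map is $\Sigma^{1/2}T\Sigma^{1/2}$, so that case follows by a free multiplicative convolution. General pairs of population covariances are not treated. For $\alpha\neq\beta$ we determine the law through \eqref{main}, but we do not give its density or edges in closed form.

The method builds on the loop equation for the mixed resolvent of a two-matrix model \cite{St,Ey}. The idea that the spectrum of one matrix can be recovered from a complex function attached to the other goes back to Matytsin \cite{Mat}. In our case that loop equation only gives the law of $T+T^{-1}$, which does not distinguish an eigenvalue from its inverse. A second identity, coming from congruence transformations, supplies the missing part.

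In Section \ref{SecJPD} we derive the joint density and the two identities at finite $N$. In Section \ref{SecLim} we pass to the limit and solve them. Section \ref{SecEq} contains the explicit densities and the application to bosons. In Appendix \ref{App} the mean is computed in two ways, as a check.

\section{Joint Probability Density and Loop Equations}\label{SecJPD}

Throughout this section the entries are standard complex Gaussian. We write $\tr=N^{-1}\Tr$, as well as $S=T+T^{-1}$ and $D=T-T^{-1}$.

\subsection{Joint probability density}

\begin{proof}[Proof of Theorem \ref{ThmJPD}]
The density of $(A,B)$ is proportional to
\[
\det[A]^{n_1-N}\det[B]^{n_2-N}e^{-N\Tr(A+B)} .
\]
For fixed $A$, the map $T\mapsto B=TAT$ is a bijection of the positive definite cone. Its differential is $Z\mapsto Z(AT)+(TA)Z$ on Hermitian matrices. The determinant of this map equals that of its complexification, which acts on all $N\times N$ matrices. Both $AT$ and $TA$ are similar to $M$, so the determinant is $\prod_{i,j}(\mu_i+\mu_j)$.

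Next, for fixed $T$, the congruence $A=T^{-1/2}MT^{-1/2}$ gives $dA=\det[T]^{-N}dM$. From \eqref{Mdef} we have
\[
\det A=\frac{\det M}{\det T},\qquad \det B=\det M\det T,\qquad \Tr(A+B)=\Tr MS .
\]
Collecting these factors yields \eqref{jpd}.
\end{proof}

\subsection{Two identities at finite $N$}

Assume now $\alpha,\beta>1$. For every $r>0$, the $r$-th moments of $\|A^{\pm1}\|$ and $\|B^{\pm1}\|$ are bounded uniformly in all sufficiently large $N$. This follows from the standard tail bounds for the extreme eigenvalues of Wishart matrices, see e.g.\ \cite{CD}. By \eqref{Tdef} and \eqref{Mdef} the same holds for $\|T^{\pm1}\|$ and $\|M^{\pm1}\|$.

\begin{prop}\label{PropLoop}
Let $k\ge0$ be an integer, let $\varphi$ be a Laurent polynomial, and set
\[
U_N(x)=\frac{n_1+n_2-2N}{Nx}+\frac2N\sum_{j=1}^N\frac1{x+\mu_j}.
\]
For all sufficiently large $N$ we have
\begin{align}
\E\tr\big[M^k\varphi(T)\big(S-U_N(M)\big)\big]&=\sum_{l=0}^{k-1}\E\Big[\tr M^l\,\tr\big(M^{k-1-l}\varphi(T)\big)\Big],\label{loop1}\\
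\E\tr\big[M^kD\big]&=\frac{n_2-n_1}{N}\,\E\tr M^{k-1}.\label{loop2}
\end{align}
\end{prop}

\begin{proof}
Denote the density \eqref{jpd} by $p$, and write $\partial_{ij}=\partial/\partial M_{ij}$ at fixed $T$. Since $\prod_{i,j}(\mu_i+\mu_j)=\det[M\otimes1+1\otimes M]$, we have
\[
\partial_{ij}\log p=N\big(U_N(M)-S\big)_{ji}.
\]
Moreover,
\[
\sum_{i,j}\partial_{ij}\big(M^k\varphi(T)\big)_{ij}=\sum_{l=0}^{k-1}\Tr M^l\,\Tr\big(M^{k-1-l}\varphi(T)\big).
\]
The integral over $M$ of $\sum_{i,j}\partial_{ij}[(M^k\varphi(T))_{ij}\,p]$ is zero. Indeed, $p$ decays exponentially, and it vanishes on the boundary of the cone because $n_1+n_2>2N$. Integrating over $T$, which is allowed by the moment bounds, gives \eqref{loop1}.

For \eqref{loop2} we fix $M$ and put $g=\exp(\epsilon M^{k-1})$. The measure $\det[T]^{-N}dT$ is invariant under $T\mapsto gTg$. Therefore
\[
\int\det[gTg]^{n_2-n_1}\exp\big[-N\Tr M\big(gTg+g^{-1}T^{-1}g^{-1}\big)\big]\frac{dT}{\det[T]^N}
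\]
does not depend on $\epsilon$. Its derivative at $\epsilon=0$ gives
\[
(n_2-n_1)\Tr M^{k-1}=N\,\E\big[\Tr M^kD\,\big|\,M\big],
\]
and \eqref{loop2} follows.
\end{proof}

\section{Large-$N$ Limit and its Contour Integral Representation}\label{SecLim}

In this section $\alpha,\beta>1$, and we abbreviate $\delta=\beta-\alpha$.

\subsection{Existence and universality of the limit}\label{SubUniv}

Let $\sA$ and $\sB$ be free elements of a $C^*$-probability space with faithful trace $\tau$, having the free Poisson (Marchenko--Pastur) laws of rates $\alpha$ and $\beta$. They are positive and invertible. Define $\sT,\sM,\sS,\sD$ from them by the same formulas as for matrices. The law of $\sM$ is $\rho$, and we define $\nu_{\alpha,\beta}$ to be the law of $\sT$.

We use three known results.
\begin{enumerate}
\item[(a)] If an $N\times n$ matrix $X$ has centred, independent, identically distributed entries of variance $\sigma^2$ and finite fourth moment, and $n/N\to\alpha>1$, then the extreme eigenvalues of $XX^*/N$ converge almost surely to $\sigma^2(\sqrt\alpha\pm1)^2$. See \cite{BY} and \cite[Theorem 5.11]{BS}.
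\item[(b)] Independent Wigner matrices whose entries have all moments are almost surely asymptotically free, from each other and from bounded deterministic matrices with a limiting joint distribution \cite[Theorem 5.4.5]{AGZ}.
\item[(c)] For GUE and GOE matrices, and deterministic matrices that converge strongly, the norms of all polynomials converge as well. See \cite{Ma} and \cite{FSW}, respectively.
\end{enumerate}

Realise $X_1$ and $X_2$ as off-diagonal blocks of independent Wigner matrices. If the entries have all moments, (b) shows that $A$ and $B$ are almost surely asymptotically free, from each other and from bounded deterministic matrices. To extend this to a finite fourth moment, split each entry into a bounded centred part and a centred remainder of small variance. By (a), the matrix of remainders divided by $\sqrt N$ has small norm. Thus, almost surely,
\begin{equation}\label{free}
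\tr P(A,B)\to\tau\big(P(\sA,\sB)\big)
\end{equation}
for every non-commutative polynomial $P$.

By (a), the spectra of $A$ and $B$ eventually lie in a fixed compact interval $K\subset(0,\infty)$. The matrices $T^{\pm1}$ and $M^{\pm1}$ are built from $A$ and $B$ by products and by continuous functions of positive elements, whose spectra stay in compact subsets of $(0,\infty)$. By the Weierstrass theorem they are norm limits of polynomials in $A$ and $B$. The approximation is uniform over all self-adjoint pairs with spectra in $K$, in any $C^*$-algebra.

Consequently \eqref{free} extends to all words in continuous functions of $M$ and $T$. In particular, the spectral distribution of $T$ converges almost surely to $\nu_{\alpha,\beta}$. For Gaussian entries, (c) and the same approximation give $\|f(T)\|\to\|f(\sT)\|$ for every continuous $f$. As $\tau$ is faithful, this is the convergence of the spectrum claimed in Theorem \ref{ThmMain}.

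It remains to compute the law of $\sT$, and for this we may use complex Gaussian entries. Put
\[
U(x)=\frac{\alpha+\beta-2}{x}+2F(x),
\]
so that $Y=U+G$. Almost surely $U_N\to U$, uniformly on compact subsets of $(0,\infty)$. The moment bounds of Section \ref{SecJPD} give uniform integrability, so Proposition \ref{PropLoop} passes to the limit:
\begin{align}
\tau\big(\sM^k\varphi(\sT)(\sS-U(\sM))\big)&=\sum_{l=0}^{k-1}\tau(\sM^l)\,\tau\big(\sM^{k-1-l}\varphi(\sT)\big),\label{lim1}\\
\tau(\sM^k\sD)&=\delta\,\tau(\sM^{k-1}).\label{lim2}
\end{align}
By approximation, \eqref{lim1} holds for every continuous function $\varphi$ on the spectrum of $\sT$.

\subsection{Solution of the loop equations}

For a bounded continuous function $\Phi$ of $\sT$ define the mixed resolvent
\[
W_\Phi(x)=\tau\big((x-\sM)^{-1}\Phi\big).
\]
It is analytic off $I$, and $W_\Phi(x)=\tau(\Phi)/x+O(x^{-2})$ at infinity. For functions analytic in $\{\Re x>0\}\setminus I$, we write $f\equiv g$ if $f-g$ extends analytically to the whole right half-plane. Note that $U\equiv0$ and $Y\equiv G$.

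\begin{lem}\label{LemW}
We have $W_{\sS\Phi}\equiv YW_\Phi$ and $W_\sD\equiv\delta\,G(x)/x$.
\end{lem}

\begin{proof}
Multiply \eqref{lim1} by $x^{-k-1}$ and sum over $k\geq0$. For large $|x|$, and then for all $x\notin I$, this gives
\[
W_{\sS\Phi}(x)-\tau\big(U(\sM)(x-\sM)^{-1}\Phi\big)=G(x)W_\Phi(x).
\]
The divided difference $(U(x)-U(\mu))/(x-\mu)$ is analytic in $\Re x>0$, for $\mu\in I$. Hence the trace on the left-hand side is $\equiv UW_\Phi$, which proves the first claim. In the same way \eqref{lim2} gives
\[
W_\sD(x)=\delta\int\frac{\rho(d\mu)}{\mu(x-\mu)}=\frac{\delta}{x}\big(G(x)+F(0)\big),
\]
which proves the second.
\end{proof}

\begin{prop}\label{PropSol}
For all sufficiently large $|y|$,
\begin{equation}\label{sol}
\tau\big((y-\sS)^{-1}\big)=\Lambda_0(y),\qquad \tau\big(\sD(y-\sS)^{-1}\big)=\delta\big(e^{\Lambda_1(y)}-1\big).
\end{equation}
\end{prop}

\begin{proof}
Let $|y|$ exceed both $\|\sS\|$ and $\max_\gamma|Y|$. Put $\Phi_0=(y-\sS)^{-1}$ and $\Phi_1=\sD(y-\sS)^{-1}$. We have $\sS\Phi_0=y\Phi_0-1$ and $\sS\Phi_1=y\Phi_1-\sD$, so Lemma \ref{LemW} gives
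\[
(y-Y)W_{\Phi_0}\equiv G,\qquad (y-Y)W_{\Phi_1}\equiv\frac{\delta\,G}{x}.
\]
Since $y-Y\equiv-G$, the two functions
\[
h_0(x)=1+W_{\Phi_0}(x),\qquad h_1(x)=\frac\delta x+W_{\Phi_1}(x)
\]
solve the same homogeneous equation,
\begin{equation}\label{hom}
(y-Y)\,h_j\equiv0 .
\end{equation}

The function $L=\log(1-Y/y)$ is analytic near $\gamma$. By Cauchy's formula it splits as $L=L_{\rm in}+L_{\rm out}$. Here $L_{\rm in}$ is analytic on and inside $\gamma$, while
\[
L_{\rm out}(x)=\oint_\gamma\frac{dx'}{2\pi i}\,\frac{L(x')}{x-x'}\qquad(x\text{ outside }\gamma)
\]
extends analytically up to and across $\gamma$, and vanishes at infinity. Comparing with \eqref{Lambda}, and recalling that the origin lies outside $\gamma$, we find
\begin{equation}\label{Lout}
L_{\rm out}(x)=-\frac{\Lambda_0(y)}{x}+O(x^{-2}),\qquad L_{\rm out}(0)=\Lambda_1(y).
\end{equation}
Near $\gamma$ we have
\[
e^{L_{\rm out}}h_j=e^{-L_{\rm in}}(1-Y/y)\,h_j .
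\]
By \eqref{hom} the right-hand side continues analytically to the interior of $\gamma$. Thus $e^{L_{\rm out}}h_0$ extends to an entire function that tends to one at infinity. Likewise, $e^{L_{\rm out}}h_1$ extends to a function that vanishes at infinity and has at most a simple pole at the origin, with residue $\delta e^{\Lambda_1(y)}$. Liouville's theorem yields
\[
h_0(x)=e^{-L_{\rm out}(x)},\qquad h_1(x)=\frac{\delta}{x}\,e^{\Lambda_1(y)-L_{\rm out}(x)} .
\]
By \eqref{Lout}, the coefficients of $1/x$ at infinity give \eqref{sol}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain} and Corollary \ref{CorMom}]
Convergence was shown in Subsection \ref{SubUniv}. For $y=z+1/z$ we have the identity
\[
\frac{z+t}{z-t}=\frac{(z-z^{-1})+(t-t^{-1})}{y-(t+t^{-1})}.
\]
Together with \eqref{sol} it gives \eqref{main}. The left-hand side of \eqref{main} equals $1+2\sum_{k\ge1}z^{-k}\tau(\sT^k)$, so it determines the compactly supported measure $\nu_{\alpha,\beta}$.

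Expanding the first equation of \eqref{sol} in powers of $1/y$ gives \eqref{mom}. Finally, \eqref{lim1} with $k=0$ and $\varphi=1$ reads $\tau(\sS)=\tau(U(\sM))$, and \eqref{lim2} with $k=0$ reads $\tau(\sD)=\delta\,\tau(\sM^{-1})$. Half of their sum is \eqref{mean}.
\end{proof}

\section{Explicit Densities for Equal Sample Sizes}\label{SecEq}

From now on $\alpha=\beta=1/c$. In the first two subsections we assume $\alpha>1$.

\subsection{The three roots of a cubic}

For $\alpha=\beta$ the functions $F$ and $G$ are themselves algebraic. A description by three roots of this kind was used in \cite{LSZ} for the frequency density, which corresponds to $\alpha=1$. Let
\[
R(u)=\frac{u}{u^2-1}-\frac\alpha u .
\]
The equation $R(u)=x$ is equivalent to $xu^3+(\alpha-1)u^2-xu-\alpha=0$. Its roots satisfy
\begin{equation}\label{vieta}
u_1+u_2+u_3=-\frac{\alpha-1}{x},\qquad u_1u_2+u_1u_3+u_2u_3=-1,\qquad u_1u_2u_3=\frac\alpha x .
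\end{equation}
We label them by their limits $1$, $-1$ and $0$ as $x\to\infty$. Since $R$ is odd, $u_2(x)=-u_1(-x)$.

\begin{lem}\label{LemRoots}
There are $0<a<b$ such that $u_1$ is analytic off $[-b,-a]$, and
\begin{equation}\label{FG}
F=2(u_1-1),\qquad G=2(u_2+1).
\end{equation}
Moreover, $u_1(0)=\sqrt{\alpha/(\alpha-1)}$.
\end{lem}

\begin{proof}
The rational function $R$ has degree three, and hence four critical points. They are the roots of $(\alpha-1)u^4-(2\alpha+1)u^2+\alpha$. These are $\pm u_-$ and $\pm u_+$, with $0<u_-<1<u_+$.

On $(1,\infty)$ the function $R$ decreases from $+\infty$ to a minimum $-a<0$ at $u_+$, and then increases to $0$. On $(0,1)$ it has a maximum $-b<0$ at $u_-$. If $b\le a$, then $-b$ would have at least four preimages, counted with multiplicity. Hence $a<b$.

It follows that $R$ maps $(u_-,u_+)$ bijectively onto the complement of $[-b,-a]$ in $\mathbb R\cup\{\infty\}$. The inverse is $u_1$, and $u_1(0)$ is the zero of $R$ in $(1,u_+)$, which has the stated value. All critical values of $R$ are real, so $u_1$ continues to both half-planes. It has no pole, because $R(\infty)=0$ and $u_1(0)$ is finite.

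Now put $w=u_3^2/(1-u_3^2)$ near infinity. Then $w+\alpha=-xu_3$ and $(w+1)/w=u_3^{-2}$. So $w$ solves the cubic \eqref{cubic} and vanishes at infinity, and it therefore equals the integral in \eqref{cubic}. This means that $w+1=x(G+F)/2$. Using \eqref{vieta} we obtain
\[
G+F=-\frac{2(\alpha-1)}{x}-2u_3=2(u_1+u_2),
\]
or equivalently $F-2(u_1-1)=2(u_2+1)-G$. The left-hand side is analytic off a compact subset of $(-\infty,0)$, and the right-hand side off a compact subset of $(0,\infty)$. Both vanish at infinity, so both are zero.
\end{proof}

\subsection{Density and edges}

\begin{proof}[Proof of Theorem \ref{ThmEqual}]
By \eqref{Ydef}, \eqref{vieta} and \eqref{FG} we have $Y=2(u_1-u_3)-2$. Exchanging $u_2$ and $u_3$ gives a second function,
\begin{equation}\label{Yhat}
\widehat Y(x)=2(u_1-u_2)-2=2+F(x)-G(x)=2+\int\frac{2\mu\,\rho(d\mu)}{\mu^2-x^2}.
\end{equation}
The sum $Y^{k+1}+\widehat Y^{k+1}$ is symmetric in $u_2$ and $u_3$. By \eqref{vieta} it is a polynomial in $u_1$ and $1/x$, and thus it is analytic in $\Re x>0$. We may therefore replace $Y^{k+1}$ by $-(\widehat Y^{k+1}-2^{k+1})$ in \eqref{mom}.

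The new integrand is analytic in the closed right half-plane off $I$, and it is $O(x^{-2})$ at infinity. We open $\gamma$ onto the imaginary axis, which is then traversed downwards. With $s(\xi)=\widehat Y(i\xi)$, an even function of $\xi$, this gives
\begin{equation}\label{sea}
\tau(\sS^k)=\frac1{k+1}\int_{-\infty}^\infty\frac{d\xi}{2\pi}\big(s(\xi)^{k+1}-2^{k+1}\big)=\frac1\pi\int_0^\infty d\xi\int_2^{s(\xi)}s^k\,ds .
\end{equation}
By \eqref{Yhat}, the function $s(\xi)$ decreases strictly on $[0,\infty)$, from
\[
s_+=2+2F(0)=4\lambda-2
\]
to $2$. Let $\xi(s)$ be its inverse. By \eqref{sea} the law of $\sS$ has the density $\xi(s)/\pi$ on $(2,s_+)$.

To compute $\xi(s)$, note that $R(iv)=i\xi$ for
\[
\xi=\frac\alpha v-\frac v{1+v^2}=\frac{\alpha+(\alpha-1)v^2}{v(1+v^2)} .
\]
This is a decreasing bijection $v\mapsto\xi$ of $(0,\infty)$ onto itself. At $x=i\xi$ we have $\Re u_1>1$ by \eqref{FG}, and $u_2=-\overline{u_1}$. Hence $u_3=iv$. Introduce
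\[
q=\frac{v^2}{\alpha+(\alpha-1)v^2}\in\Big(0,\frac c{1-c}\Big),\qquad\text{so that}\qquad v^2=\frac{q}{c-(1-c)q}.
\]
Then $\xi v=\alpha/(1+q)$. The last two relations in \eqref{vieta} give
\[
u_1u_2=-(1+q),\qquad u_1+u_2=\frac{q}{iv}.
\]
Consequently
\begin{equation}\label{sq}
\frac{(s+2)^2}{4}=(u_1-u_2)^2=4(1+q)-\frac{q^2}{v^2}=4+(4-c)q+(1-c)q^2,
\end{equation}
and
\begin{equation}\label{xiq}
\xi=\frac1{c(1+q)}\sqrt{\frac cq-(1-c)} .
\end{equation}

Exchanging $\sA$ and $\sB$ replaces $\sT$ by $\sT^{-1}$. Thus $\nu_{\alpha,\alpha}$ is invariant under $t\mapsto1/t$, and its density is
\[
\frac1{2\pi}\,|1-t^{-2}|\;\xi\big(t+t^{-1}\big).
\]
For $s=t+t^{-1}$, equation \eqref{sq} becomes \eqref{qeq}, and \eqref{xiq} gives \eqref{density}. The edges are the solutions of $t+t^{-1}=4\lambda-2$, which are \eqref{edges}. The mean is computed in Appendix \ref{App}.
\end{proof}

\subsection{Square samples}

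\begin{proof}[Proof of Theorem \ref{ThmSquare}]
As $c\to1$, equations \eqref{sq} and \eqref{xiq} give $q\to(s-2)(s+6)/12$ and
\[
\frac{\xi(s)}{\pi}\to\frac{24\sqrt3}{\pi\,s(s+4)\sqrt{(s-2)(s+6)}},\qquad s>2 .
\]
It follows that $f_c\to f_1$ pointwise. The substitution $s+2=4\cosh\phi$ shows that the limit has total mass
\[
\frac{24\sqrt3}{\pi}\int_0^\infty\frac{d\phi}{12+16\sinh^2\phi}=1 .
\]
By Scheff\'e's lemma, $f_c\to f_1$ in $L^1$.

Fix $\epsilon>0$ and append $\lfloor\epsilon N\rfloor$ independent Gaussian columns to both $X_1$ and $X_2$. This produces matrices $A'\ge A$ and $B'\ge B$. The geometric mean is monotone in both arguments \cite[Chapter 4]{Bh}, so
\[
T(A',B)\le T(A,B),\qquad T(A',B)\le T(A',B').
\]
Let $t_j$ and $t_j'$ be the ordered eigenvalues of $T(A,B)$ and $T(A',B')$. We compare both with those of $T(A',B)$, and use $\det T(A,B)=(\det B/\det A)^{1/2}$. This yields
\begin{equation}\label{compare}
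\frac1N\sum_{j=1}^N\big|\log t_j-\log t_j'\big|\le\frac1{2N}\log\frac{\det A'\det B'}{\det A\det B}.
\end{equation}

By the Bartlett decomposition, $\det(X_1X_1^*)$ is a product of independent gamma variables with means $n_1,n_1-1,\dots,n_1-N+1$. The logarithm of the factor with mean $m$ has expectation $\log m+O(1/m)$ and variance $O(1/m)$. Hence, for every limiting ratio $\alpha\ge1$,
\[
\frac1N\log\det A\to\ell(\alpha)=\int_0^1\log(\alpha-u)\,du
\]
in probability. The right-hand side of \eqref{compare} thus tends to $\ell(1+\epsilon)-\ell(1)$, which vanishes as $\epsilon\to0$. By Theorems \ref{ThmMain} and \ref{ThmEqual}, the empirical law of the $t_j'$ converges to the density $f_{1/(1+\epsilon)}$. Letting $\epsilon\to0$ completes the proof.
\end{proof}

\subsection{Ground state of disordered bosons}

\begin{proof}[Proof of Corollary \ref{CorBos}]
Let $J$ be the standard symplectic matrix. Write $H$ in Williamson normal form, $H=g^T\Omega g$, where $gJg^T=J$ and $\Omega=\diag(\omega,\omega)$ commutes with $J$. In the canonical coordinates defined by $g$ the ground state is the vacuum. Hence $\Gamma=(g^Tg)^{-1}$. Using $Jg^T=g^{-1}J$ we find
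\[
\Gamma H\Gamma=g^{-1}\Omega\,(g^T)^{-1}=JHJ^T,
\]
that is, $\Gamma=T(H,JHJ^T)$.

As in Subsection \ref{SubUniv}, the matrix $H$ is almost surely asymptotically free from $J$, and its limiting law is free Poisson of rate $1/c$. The matrix $J$ is orthogonal and traceless. An alternating product of centred functions of $H$ and of $JHJ^T$ is therefore an alternating product of centred functions of $H$ and of the centred elements $J^{\pm1}$. Its trace vanishes in the limit, so $H$ and $JHJ^T$ are asymptotically free. By (a), their spectra eventually lie in a fixed compact subset of $(0,\infty)$.

The approximation argument of Subsection \ref{SubUniv} now applies to this pair, and Theorem \ref{ThmEqual} gives the first claim. The second follows from the mean of $f_c$, because
\[
\frac1{2N}\Tr\Gamma=1+\frac2N\sum_{j=1}^N\sinh^2r_j .\qedhere
\]
\end{proof}

\appendix
\section{Two Derivations of the Mean}\label{App}

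We compute $\tau(\sT)=\tau(\sS)/2$ for $\alpha=\beta>1$, first from the explicit density and then from \eqref{mean}. The second derivation does not use the contour deformation \eqref{sea}, and so provides a check on \eqref{density}.

\subsection{From the density}
By \eqref{sq} we have $(s+2)\,ds=2\big(2(1-c)(1+q)+2+c\big)\,dq$. With \eqref{xiq} this gives
\[
\tau(\sS)+2=\frac2{\pi c}\int_0^{c/(1-c)}\sqrt{\frac cq-(1-c)}\,\Big(2(1-c)+\frac{2+c}{1+q}\Big)dq .
\]
The integral of the square root is $\pi c/(2\sqrt{1-c})$. Its integral against $1/(1+q)$ is $\pi(1-\sqrt{1-c})$. Hence
\[
\tau(\sS)+2=\frac2c\big(2+c-2\sqrt{1-c}\big),\qquad\text{that is,}\qquad \tau(\sT)=\frac2{1+\sqrt{1-c}} .
\]

\subsection{From Corollary \ref{CorMom}}
The product $u_2u_3$ is analytic in $\Re x>0$, so \eqref{vieta} gives
\[
u_2^2\equiv-\Big(\frac{\alpha-1}{x}+u_1\Big)u_2 .
\]
We insert \eqref{FG} and integrate over $\gamma$, using $\oint_\gamma G^2dx=0$. The result is
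\[
\int F\,d\rho=2-2(\alpha-1)F(0).
\]
By Lemma \ref{LemRoots}, $F(0)=2\sqrt{\alpha/(\alpha-1)}-2$. Equation \eqref{mean} then becomes
\[
\tau(\sT)=2-(\alpha-1)F(0)=2\alpha-2\sqrt{\alpha(\alpha-1)}=\frac2{1+\sqrt{1-c}},
\]
in agreement with the first derivation.

\end{document}
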